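\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ce}{\mathcal{C}^{-\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}_{\nu}}

\begin{document}

\title[A short proof of the low temperature expansion]
{A short proof of the low temperature expansion for the $\Phi^4_2$-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

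\begin{abstract}
We give a short proof of the theorem of Gess, Seong, and Tsatsoulis that
integrals of polynomially growing observables against the double-well
$\Phi^4_2$-measure can be expanded to every order in the temperature. The field
is not localized near the minimizers. Instead, an elementary inequality and
Nelson's argument show that, on the whole half-space of fields with positive
mean, the density with respect to the Gaussian approximation is bounded in $L^p$
for some $p>1$, uniformly in the temperature. The expansion then follows from
Taylor's formula in one real variable. The same bound gives the law of large
numbers and the central limit theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\Phi^4_2$-measure at low temperature}

Let $\T^2=(\R/2\pi\Z)^2$, with Lebesgue measure $dx$ normalized to have mass
one. The double-well $\Phi^4_2$-measure at temperature $\eps>0$ is the
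renormalized version of the formal expression
\[
Z_\eps^{-1}e^{-H(\phi)/\eps}\prod_{x\in\T^2}d\phi(x),\qquad
H(\phi)=\int_{\T^2}\Big(\frac12|\nabla\phi|^2+\frac14(\phi^2-1)^2\Big)dx .
\]
The minimizers of $H$ are the constants $w\in\M=\{-1,1\}$, and the Hessian at
either of them is $2-\Delta$. Laplace's method therefore predicts an expansion in
powers of $\sqrt\eps$ whose coefficients are Gaussian integrals with covariance
$(2-\Delta)^{-1}$. When the field is a function, expansions of this kind go back
to Schilder \cite{Sch} and Ellis and Rosen \cite{ER}. On $\T^2$ the field is a
distribution, and the expansion for general smooth observables of polynomial
growth is due to Gess, Seong, and Tsatsoulis \cite{GST}.

In this note we derive their theorem from a single integrability estimate,
Proposition~\ref{PROP:Lp}. The only outside results we use are textbook facts
about Gaussian variables, listed in Subsection~\ref{SUBSEC:facts}.

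\subsection{Main results}

Let $\mu_\eps$ be the centered Gaussian measure with covariance
$\eps(1-\Delta)^{-1}$, and put $\mu=\mu_1$. We write
\[
\phi_N=\sum_{|n|\le N}\widehat\phi(n)e^{in\cdot x},\qquad
c_N=\sum_{|n|\le N}\jb n^{-2},\qquad \jb n^2=1+|n|^2,
\]
and denote the Hermite polynomials by $h_0=1$, $h_1(x;\sigma)=x$, and
\[
h_2(x;\sigma)=x^2-\sigma,\qquad h_3(x;\sigma)=x^3-3\sigma x,\qquad
h_4(x;\sigma)=x^4-6\sigma x^2+3\sigma^2 .
\]
As in \cite{GST}, the renormalized potential $\V$ is the limit in $L^2(\mu_\eps)$
of
\begin{equation}\label{VN}
\V_N(\phi)=\int_{\T^2}\Big(\frac14h_4(\phi_N;\eps c_N)-h_2(\phi_N;\eps c_N)
+\frac14\Big)dx .
\end{equation}
Here $\eps c_N$ is the variance of $\phi_N(x)$, and one half of the quadratic term
cancels the mass in $\mu_\eps$. The limit exists by Lemma~\ref{LEM:wick}. We set
\[
I_\eps(F)=\int F(\phi)e^{-\V(\phi)/\eps}\mu_\eps(d\phi),\qquad
Z_\eps=I_\eps(1),\qquad \rho_\eps=Z_\eps^{-1}e^{-\V/\eps}\mu_\eps .
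\]

The coefficients of the expansion involve the centered Gaussian measure $\nu$ with
covariance $(2-\Delta)^{-1}$, its Wick powers $\wick{v^j}$, and the constants
\[
\theta=\prod_{n\in\Z^2}\big(1+\jb n^{-2}\big)^{-\frac12}e^{\frac12\jb n^{-2}},
\qquad
c=\sum_{n\in\Z^2}\Big(\frac1{1+|n|^2}-\frac1{2+|n|^2}\Big).
\]
Thus $\theta^{-2}$ is the Carleman--Fredholm determinant of
$\mathrm{Id}+(1-\Delta)^{-1}$. For $w\in\M$ and $t\in\R$, let
\begin{equation}\label{G}
\begin{split}
G_t(w,v)=F(w+tv)\exp\Big\{&-tw\int_{\T^2}\big(\wick{v^3}-3cv\big)dx\\
&-\frac{t^2}4\int_{\T^2}\big(\wick{v^4}-6c\,\wick{v^2}+3c^2\big)dx\Big\}.
\end{split}
\end{equation}
Throughout, $\eta>0$ is fixed and $\|\cdot\|$ is the norm of
$\Ce=B^{-\eta}_{\infty,\infty}(\T^2)$. Polynomial growth refers to this norm.

\begin{theorem}[Asymptotic expansion; {\cite[Theorem 1.3]{GST}}]\label{THM:1}
Let $k\ge0$. Suppose that $F:\Ce\to\R$ is of class $C^{k+1}$ and that
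$F,DF,\dots,D^{k+1}F$ have polynomial growth. Then there is a constant $C$ such
that
\[
\Big|I_\eps(F)-\sum_{j=0}^ka_j\eps^{\frac j2}\Big|\le C\eps^{\frac{k+1}2}
\qquad\text{for all }0<\eps\le1,
\]
where
\[
a_j=\sum_{w\in\M}\frac\theta{j!}\int Q_j(w,v)\,\nu(dv),\qquad
Q_j(w,v)=\partial_t^jG_t(w,v)\big|_{t=0}.
\]
\end{theorem}

\begin{remark}
In \cite{GST}, the measure $\nu$ is called $\mu_w$, and $Q_j$ is written as a
derivative in the direction $v$, with $\wick{v^\ell}$ treated as homogeneous of
degree $\ell$. Moreover, \cite[Lemma 4.1]{GST} places the deterministic factor
$e^{-3c^2\eps/4}$ of $G_{\sqrt\eps}$ in the prefactor. That is, it uses
$\theta e^{-3c^2\eps/4}$ and $e^{3c^2t^2/4}G_t$ in place of $\theta$ and $G_t$.
By the Leibniz rule, the two resulting sums over $j\le k$ differ by
$O(\eps^{(k+1)/2})$, so the two statements are equivalent. With our convention the
$a_j$ do not depend on $\eps$.
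\end{remark}

The limit theorems \cite[Theorems 1.4 and 1.5]{GST} come out of the same proof.
Fix $0<\delta<\|1\|$. Let $\pi(\phi)=w$ if $\|\phi-w\|<\delta$ for some $w\in\M$,
and let $\pi(\phi)=0$ otherwise.

\begin{theorem}[Law of large numbers and central limit theorem]\label{THM:2}
If $F:\Ce\to\R$ is continuous and has polynomial growth, then, as $\eps\to0$,
\[
\int F\,d\rho_\eps\to\frac{F(1)+F(-1)}2,\qquad
\int F\Big(\frac{\phi-\pi(\phi)}{\sqrt\eps}\Big)\rho_\eps(d\phi)\to\int F\,d\nu .
\]
\end{theorem}

\subsection{Structure of the proof}

Put $t=\sqrt\eps$. By symmetry it is enough to integrate over fields with positive
mean. Substituting $\phi=1+tv$ turns this integral, with no error term, into
\[
\theta\int_{A_t}F(1+tv)\,e^{-U_t(v)}\nu(dv),\qquad
A_t=\Big\{v:1+t\int_{\T^2}v\,dx>0\Big\},
\]
where $U_t$ is a renormalized form of $\int(tv^3+\frac14t^2v^4)\,dx$. We prove
that $\ind_{A_t}e^{-U_t}$ is bounded in $L^p(\nu)$, uniformly in $t\in(0,1]$, for
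some $p>1$. The reason is that
\[
tv^3+\tfrac14t^2v^4=y^2-v^2,\qquad y=v+\tfrac t2v^2 .
\]
The Gaussian weight absorbs the term $-v^2$ with room to spare on every Fourier
mode except the constant one. On $A_t$, the square $y^2$ supplies the missing room
for that mode. Since $A_t\subset A_s$ for $s\le t$, the $L^p$-bound applies to the
remainder in Taylor's formula in $t$, and this finishes the proof.

The argument of \cite{GST} first localizes the field to small balls around $\M$,
and then localizes its Wick powers in a space of enhanced data. It uses a stability
lemma for $H$, a quantitative Varadhan lemma, three applications of the
Bou\'e--Dupuis formula in the manner of \cite{BG}, product estimates in Besov
spaces, and a Fernique theorem for the enhanced data. None of these is needed
here. Wick powers enter only through their integrals over $\T^2$, which are real
random variables.

\subsection{Comments on the literature}

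\subsubsection{Expansions about mean field theory}
Glimm, Jaffe, and Spencer \cite{GJS} constructed a convergent expansion for the
double-well model on $\R^2$. They select a well by the sign of a block average of
the field, and they use the fluctuation about that average in a lower bound for the
Wick-ordered potential. Section~\ref{SEC:Lp} is a one-block version of this idea.
The passage from a lower bound with cutoff to integrability without cutoff is
Nelson's argument \cite{Nel}.

\subsubsection{Eyring--Kramers laws}
Berglund, Di Ges\`u, and Weber \cite{BDW} found the leading asymptotics of the
partition function on tori of side less than $2\pi$. They restrict to a half-space,
recenter at the minimizer, change the mass, and identify the Carleman--Fredholm
determinant. Lemma~\ref{LEM:shift} below is this computation, which also appears,
on small balls, in \cite[Lemma 4.1]{GST}. The estimates in \cite{BDW} also rest on
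Nelson's argument and on splitting the field into its mean and its oscillating
part. Barashkov and Laarne \cite{BL} obtained the leading asymptotics on such tori
in dimensions two and three by the variational method.

The general strategy thus has clear precedents. What we add is the direct proof of
the $L^p$-bound on the whole half-space, and the observation that this bound alone
gives Theorem~\ref{THM:1} in full.

\subsection{Organization of the paper}

Section~\ref{SEC:not} collects standard Gaussian computations.
Section~\ref{SEC:Lp} proves the $L^p$-bound, and Section~\ref{SEC:exp} deduces the
theorems.

\section{Notations and basic lemmas}\label{SEC:not}

We write $\bar v=\widehat v(0)$ for the mean of $v$, $v^\perp=v-\bar v$ for its
oscillating part, and $\|\cdot\|_r$ for the norm of $L^r(\T^2)$. The constant $C$
may change from line to line, but never depends on $t$, $N$, $r$, or $s$.

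\subsection{Gaussian facts}\label{SUBSEC:facts}

\begin{itemize}
\item[(a)] If $X,Y$ are centered and jointly Gaussian, then
\[
\E\big[h_j(X;\E X^2)\,h_j(Y;\E Y^2)\big]=j!\,(\E XY)^j;
\]
see \cite[Lemma 1.1.1]{Nua}.

\item[(b)] A polynomial $P$ of degree at most $4$ in jointly Gaussian variables
satisfies $\|P\|_{L^r}\le(r-1)^2\|P\|_{L^2}$ for $r\ge2$; see
\cite[Theorem I.22]{Sim}.

\item[(c)] The measures $\mu$ and $\nu$ are carried by a separable subspace of
$\Ce$, and $\|v\|$ has moments of all orders under both. Indeed, the
Littlewood--Paley blocks of $v$ have uniformly bounded pointwise variance. Hence
$\E\|v\|^r_{B^{-\eta/2}_{r,r}}<\infty$ for finite $r\ge1$, and the separable space
$B^{-\eta/2}_{r,r}$ embeds in $\Ce$ for large $r$.

\item[(d)] If $v$ is centered Gaussian with covariance $(m-\Delta)^{-1}$, $m>0$,
and $b_n=b_{-n}<\frac12(m+|n|^2)$, then, by independence of the Fourier modes,
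\[
\E\exp\Big\{\sum_{|n|\le N}b_n|\widehat v(n)|^2\Big\}
=\prod_{|n|\le N}\Big(1-\frac{2b_n}{m+|n|^2}\Big)^{-\frac12}.
\]
\end{itemize}

\subsection{Wick powers and change of mass}

The next two lemmas are classical, and we include their proofs for completeness.
For $1\le j\le4$ and $N\ge1$, set
\[
W_{j,N}(v)=\int_{\T^2}h_j(v_N;c_N)\,dx .
\]

\begin{lemma}\label{LEM:wick}
The variables $W_{j,N}$ converge in $L^2(\mu)$ to a limit $W_j$, and
\begin{equation}\label{rate}
\|W_j-W_{j,N}\|_{L^r(\mu)}\le Cr^2N^{-\frac12}\qquad\text{for all }r\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_N(x)=\sum_{|n|\le N}\jb n^{-2}e^{in\cdot x}$ and $M\ge N$. Then
$\E_\mu[v_M(x)v_N(x')]=K_N(x-x')$. By (a) and the Cauchy--Schwarz inequality,
\[
\|W_{j,M}-W_{j,N}\|_{L^2(\mu)}^2=j!\int_{\T^2}\big(K_M^j-K_N^j\big)dx
\le j!\,\|K_M-K_N\|_2\big(\|K_M\|_6+\|K_N\|_6\big)^{j-1}.
\]
Parseval's identity gives $\|K_M-K_N\|_2\le C/N$. The $L^6$-norms are bounded by
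the Hausdorff--Young inequality, since $\jb n^{-2}\in\ell^{6/5}(\Z^2)$. Now apply
(b) and let $M\to\infty$.
\end{proof}

Since $\V_N(\sqrt\eps\,v)=\frac{\eps^2}4W_{4,N}(v)-\eps W_{2,N}(v)+\frac14$, this
also shows that $\V$ is well defined.

\begin{lemma}\label{LEM:mass}
We have $0<\theta<\infty$ and $e^{-W_2/2}\mu=\theta\nu$. Moreover, \eqref{rate}
holds with $\nu$ in place of $\mu$.
\end{lemma}

\begin{proof}
Note that $W_{2,N}=\sum_{|n|\le N}(|\widehat v(n)|^2-\jb n^{-2})$. For
$b\in\{1,2\}$, fact (d) gives
\[
\int e^{-\frac b2W_{2,N}}d\mu
=\prod_{|n|\le N}\big(1+b\jb n^{-2}\big)^{-\frac12}e^{\frac b2\jb n^{-2}} .
\]
The factors are $1+O(\jb n^{-4})$, so the products have finite positive limits.
For $b=1$, call the product $\theta_N$; it tends to $\theta$. The case $b=2$ shows
that $e^{-W_{2,N}/2}$ is bounded in $L^2(\mu)$. Hence it converges in $L^1(\mu)$ to
$e^{-W_2/2}$, which lies in $L^2(\mu)$.

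Comparing Gaussian densities, we see that the modes $|n|\le N$ have the same law
under $\theta_N^{-1}e^{-W_{2,N}/2}\mu$ as under $\nu$. Testing against bounded
functions of finitely many modes and letting $N\to\infty$ gives
$e^{-W_2/2}\mu=\theta\nu$. Finally, $d\nu/d\mu\in L^2(\mu)$, so
$\|X\|_{L^r(\nu)}\le C\|X\|_{L^{2r}(\mu)}$ for every $X$ by the Cauchy--Schwarz
inequality.
\end{proof}

In particular, each $W_j$ has moments of all orders under $\nu$. We define
\[
U_t=tW_3+\frac{t^2}4W_4,\qquad U_{t,N}=tW_{3,N}+\frac{t^2}4W_{4,N}.
\]
To relate $U_t$ to \eqref{G}, let $\sigma_N=\sum_{|n|\le N}(2+|n|^2)^{-1}$, the
variance of $v_N(x)$ under $\nu$. By definition, $\int\wick{v^j}\,dx$ is the limit
of $\int h_j(v_N;\sigma_N)\,dx$. With $d_N=c_N-\sigma_N\to c$, we have
\begin{align*}
h_3(x;c_N)&=h_3(x;\sigma_N)-3d_Nx,\\
h_4(x;c_N)&=h_4(x;\sigma_N)-6d_Nh_2(x;\sigma_N)+3d_N^2 .
\end{align*}
So the two integrals in \eqref{G} are $W_3$ and $W_4$. As $W_3$ is odd and $W_4$ is
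even,
\begin{equation}\label{GU}
G_t(w,wv)=F\big(w(1+tv)\big)e^{-U_t(v)},\qquad w\in\M .
\end{equation}

\section{Uniform integrability on a half-space}\label{SEC:Lp}

Recall that $A_t=\{v:1+t\bar v>0\}$. We start with a deterministic inequality.

\begin{lemma}\label{LEM:low}
For $0<t\le1$, $N\ge1$, and $v\in A_t$,
\[
-U_{t,N}(v)\le\frac{15}{16}\,\bar v^2+\frac98\,\|v_N^\perp\|_2^2+4c_N^2 .
\]
\end{lemma}

\begin{proof}
Since $v$ and $v_N$ have the same mean, we may assume that $v=v_N$. Put
$\phi=1+tv$ and $y=v+\frac t2v^2$, so that $\phi^2-1=2ty$. Pointwise,
\[
t\,h_3(v;c_N)+\frac{t^2}4h_4(v;c_N)
=y^2-v^2-3tc_Ny+\frac34t^2c_N^2\ \ge\ \frac12y^2-v^2-4c_N^2 ,
\]
where we used $3tc_Ny\le\frac12y^2+\frac92t^2c_N^2$. Integrating, we get
\begin{equation}\label{low1}
-U_{t,N}(v)\le\bar v^2+\|v^\perp\|_2^2-\frac12\|y\|_2^2+4c_N^2 .
\end{equation}
Because $\bar\phi>0$, we have
$0\le\|\phi\|_2-\bar\phi\le\|\phi^\perp\|_2=t\|v^\perp\|_2$. Also,
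\[
\big|\|\phi\|_2-1\big|\le\big|\|\phi\|_2^2-1\big|=2t|\bar y|\le2t\|y\|_2 .
\]
Since $t\bar v=\bar\phi-1$, adding these two bounds gives
$|\bar v|\le2\|y\|_2+\|v^\perp\|_2$. Therefore
\begin{equation}\label{low2}
\bar v^2\le8\|y\|_2^2+2\|v^\perp\|_2^2 .
\end{equation}
Thus $-\frac12\|y\|_2^2\le-\frac1{16}\bar v^2+\frac18\|v^\perp\|_2^2$, and we
insert this in \eqref{low1}.
\end{proof}

\begin{proposition}\label{PROP:Lp}
For every $1\le p<\frac{16}{15}$,
\[
\sup_{0<t\le1}\int_{A_t}e^{-pU_t}\,d\nu<\infty .
\]
\end{proposition}

\begin{proof}
Fix $q$ with $p<q<\frac{16}{15}$. We apply (d) with $m=2$,
$b_0=\frac{15}{16}q$, and $b_n=\frac98q$ for $n\ne0$. The ratios
$x_n=2b_n/(2+|n|^2)$ satisfy $x_n\le\frac{15}{16}q<1$ and $x_n\le3\jb n^{-2}$.
Hence $(1-x_n)^{-1/2}\le e^{C\jb n^{-2}}$, and Lemma~\ref{LEM:low} gives
\begin{equation}\label{cutoff}
\int_{A_t}e^{-qU_{t,N}}\,d\nu\le e^{4qc_N^2+Cc_N}\le e^{Cc_N^2}.
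\end{equation}

Let $s\ge2$. By Lemma~\ref{LEM:mass}, there is a constant $C_0$ such that
$\|U_t-U_{t,N}\|_{L^s(\nu)}\le C_0s^2N^{-1/2}$. Choose
$N=\lceil e^4C_0^2s^4\rceil$, so that this norm is at most $e^{-2}$ and
$c_N\le C\log s$. Markov's inequality and \eqref{cutoff} then yield
\begin{align*}
\nu\big(A_t\cap\{-U_t>s\}\big)
&\le\nu\big(A_t\cap\{-U_{t,N}>s-1\}\big)+\nu\big(|U_t-U_{t,N}|>1\big)\\
&\le e^{-q(s-1)+C(\log s)^2}+e^{-2s}.
\end{align*}
This bound does not depend on $t$. Since $p<q<2$, it shows that
\[
\int_{A_t}e^{-pU_t}\,d\nu
\le e^{2p}+\int_2^\infty pe^{ps}\,\nu\big(A_t\cap\{-U_t>s\}\big)\,ds\le C .
\qedhere
\]
\end{proof}

\begin{remark}
The size of the spectral gap is irrelevant. Suppose that $\Delta$ is replaced
throughout by $\kappa\Delta$ with $\kappa>0$, which amounts to changing the side of
the torus. By \eqref{low1} and \eqref{low2}, Lemma~\ref{LEM:low} holds with
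$1-\alpha$ and $1+2\alpha$ in place of $\frac{15}{16}$ and $\frac98$, for any
$0<\alpha\le\frac1{16}$. Take $\alpha<\frac\kappa4$, and then $q\in(1,2)$ with
$q(1-\alpha)<1$ and $q(1+2\alpha)<1+\frac\kappa2$. The proof above gives
Proposition~\ref{PROP:Lp} for $p<q$, and the rest of the paper needs only one
exponent $p>1$.
\end{remark}

\section{Asymptotic expansion of the $\Phi^4_2$-measure}\label{SEC:exp}

From now on $t=\sqrt\eps\in(0,1]$. We fix $p\in(1,\frac{16}{15})$ and let $p'$ be
its conjugate exponent.

\subsection{An exact change of variables}

\begin{lemma}\label{LEM:shift}
For every measurable $F$ of polynomial growth,
\begin{equation}\label{exact}
I_\eps(F)=\theta\sum_{w\in\M}\int_{A_t}F\big(w(1+tv)\big)e^{-U_t(v)}\,\nu(dv),
\end{equation}
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
The right-hand side converges absolutely by (c), Proposition~\ref{PROP:Lp}, and
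H\"older's inequality. It is therefore enough to prove \eqref{exact} for $F\ge0$.
Both $\V$ and $\mu_\eps$ are invariant under $\phi\mapsto-\phi$, and
$\mu_\eps(\bar\phi=0)=0$. Thus
\[
I_\eps(F)=\sum_{w\in\M}\int_{\{\bar\phi>0\}}F(w\phi)e^{-\V(\phi)/\eps}\mu_\eps(d\phi).
\]
Substitute $\phi=1+tv$, so that $\{\bar\phi>0\}$ becomes $A_t$. Under $\mu$, the
mean is a standard Gaussian variable independent of the other modes. Hence, when
$\phi$ has law $\mu_\eps$, the law of $v$ is
\[
\exp\Big\{-\frac1{2t^2}-\frac{\bar v}t\Big\}\mu(dv).
\]
Inserting
$h_j(1+tx;t^2\sigma)=\sum_{\ell=0}^j\binom j\ell t^\ell h_\ell(x;\sigma)$ in
\eqref{VN}, we find
\[
\frac1\eps\V_N(1+tv)=-\frac1{2t^2}-\frac{\bar v}t+\frac12W_{2,N}(v)+U_{t,N}(v).
\]
The law of $v$ is equivalent to $\mu$, so we may let $N\to\infty$ in probability.
The terms singular in $t$ cancel, and the measure $e^{-\V/\eps}\mu_\eps$ becomes
$e^{-U_t}e^{-W_2/2}\mu$. By Lemma~\ref{LEM:mass}, this is $\theta e^{-U_t}\nu$.
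\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}

For $\nu$-almost every $v$, the function
\[
g_s(v)=\sum_{w\in\M}F\big(w(1+sv)\big)e^{-sW_3(v)-\frac{s^2}4W_4(v)}
\]
is $C^{k+1}$ in $s$. Write $g_s^{(j)}=\partial_s^jg_s$. By Lemma~\ref{LEM:shift},
\eqref{GU}, and the symmetry of $\nu$,
\[
I_\eps(F)=\theta\int_{A_t}g_t\,d\nu,\qquad a_j=\frac\theta{j!}\int g_0^{(j)}\,d\nu .
\]
The Leibniz rule and the growth assumption give an exponent $m$ such that, for
$0\le s\le1$ and $0\le j\le k+1$,
\[
|g_s^{(j)}|\le R\,e^{-U_s},\qquad R=C\big(1+\|v\|+|W_3|+|W_4|\big)^m .
\]
The variable $R$ has moments of all orders under $\nu$. By Taylor's formula,
\[
\ind_{A_t}g_t-\sum_{j=0}^k\frac{t^j}{j!}g_0^{(j)}
=\ind_{A_t}\int_0^t\frac{(t-s)^k}{k!}g_s^{(k+1)}\,ds
-\ind_{A_t^c}\sum_{j=0}^k\frac{t^j}{j!}g_0^{(j)} .
\]
In the first term on the right we use $A_t\subset A_s$ for $0<s\le t$. In the
second we use $U_0=0$ and $\ind_{A_t^c}\le(t|\bar v|)^{k+1}$. Integrating against
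$\nu$ and applying H\"older's inequality, we obtain
\[
\Big|I_\eps(F)-\sum_{j=0}^ka_jt^j\Big|
\le Ct^{k+1}\Big(\|R\|_{L^{p'}(\nu)}\sup_{0<s\le1}\big\|\ind_{A_s}e^{-U_s}\big\|_{L^p(\nu)}
+\int|\bar v|^{k+1}R\,d\nu\Big).
\]
The bracket is finite by Proposition~\ref{PROP:Lp}. \qed

\subsection{Law of large numbers and central limit theorem}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Suppose that $f_t\to f$ $\nu$-almost surely as $t\to0$, and that
$|f_t(v)|\le C(1+\|v\|)^m$ for some $m$. Then $\ind_{A_t}f_te^{-U_t}\to f$ almost
surely. By Proposition~\ref{PROP:Lp} and H\"older's inequality, this family is
bounded in $L^{(1+p)/2}(\nu)$, and hence uniformly integrable. So
\[
\int_{A_t}f_te^{-U_t}\,d\nu\to\int f\,d\nu .
\]
We apply this to the terms of \eqref{exact}. The choice $f_t=1$ gives
$Z_\eps\to2\theta$. The choice $f_t(v)=F(w(1+tv))$ then gives the law of large
numbers.

For the central limit theorem, let $\phi=w(1+tv)$ and
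$f_t(v)=F(t^{-1}(\phi-\pi(\phi)))$. If $t\|v\|<\delta$, the argument of $F$ is
$wv$. Otherwise its norm is at most
$\|v\|+2\|1\|/t\le(1+2\|1\|/\delta)\|v\|$. Thus $f_t$ satisfies the growth bound and
converges to $F(wv)$. Since $\nu$ is symmetric, the result follows.
\end{proof}

\end{document}
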